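\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Series for the absorption time of positive self-similar\\
Markov processes with two-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a positive self-similar Markov process absorbed at $0$. When it has no
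positive jumps, Patie [\textit{Ann. Probab.} \textbf{40} (2012) 765--787]
expressed the tail of the absorption time through one power series, attached to
the positive root of the underlying Laplace exponent. We extend this
representation to processes which jump in both directions. Every complex root in
the right half-plane contributes a series, and the terms, collected in finite
blocks, add up to the tail on an explicit half-line. The negative jumps and the
small positive jumps are arbitrary. The large positive jumps of the underlying
L\'evy process are either sub-Gaussian or have a density given by a Dirichlet
series. If positive jumps occur and are bounded, the expansion holds at all
positive times, except possibly for processes of bounded variation with negative
drift. We also show that exponential moments of all orders do not suffice: the
series may then converge everywhere to a function other than the tail. Merton's
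jump-diffusion, truncated stable and stable processes serve as examples.
\end{abstract}

\section{Introduction}

Consider a positive self-similar Markov process
$X=((X_t)_{t\ge0},(\Q_x)_{x>0})$ of index $1/\alpha>0$, with absorption time
$T_0=\inf\{t>0;\,X_t=0\}$. Our subject is the function
\[
S(t)=\Q_1(T_0>t),\qquad t>0,
\]
which gives, by scaling, the law of $T_0$ from any starting point. Since
$X^\alpha$ has index $1$ and the same absorption time, we take $\alpha=1$.
Lamperti's time change \cite{Lamperti} associates with $X$ a L\'evy process
$\xi$, killed at an independent exponential time $\mathbf e_q$ of rate $q\ge0$,
in such a way that under $\Q_1$
\[
T_0=\int_0^{\mathbf e_q}e^{\xi_t}\,dt .
\]
The following hypothesis is in force throughout.
\begin{itemize}
\item[H:] \textit{The process $\xi$ is killed or drifts to $-\infty$, and it is
not the negative of a (possibly killed) subordinator.}
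\end{itemize}
The first part means that $T_0$ is finite. The second discards the processes for
which $S$ decays faster than every power. The surveys \cite{BY,MS} describe the
role of $T_0$ in fragmentation theory, branching processes and finance.

Let $\Psi$ be the Laplace exponent of the killed process. If $\xi$ has no
positive jumps, $\Psi$ has a single positive root $\gamma$, and Patie
\cite[Theorem 2.3]{Patie} proved that
\begin{equation}\label{eq:patie}
S(t)=C_\gamma t^{-\gamma}\I_\gamma(-1/t),\qquad\text{where}\quad
\I_\gamma(u)=\sum_{n=0}^\infty
\frac{\Gamma(\gamma+n)}{\Gamma(\gamma)\prod_{k=1}^n\Psi(\gamma+k)}\,u^n .
\end{equation}
The series converges for $t>1/\Lambda$, with
$\Lambda=\lim_{u\to\infty}\Psi(u)/u$, and is continued analytically to smaller
$t$. He also obtained the smoothness of the density and formulae for $C_\gamma$.

Part of this picture is now known in full generality. Patie and Savov
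\cite{PS18} computed the Mellin transform of $T_0$ for every $\xi$. They showed
that the density is smooth unless $\xi$ is a compound Poisson process with
negative drift, and they found the leading term of $S$ and of its derivatives
under Cram\'er type conditions. Convergent series, on the other hand, are
available only for special families once positive jumps are allowed. These are
the processes with a rational exponent (Kuznetsov \cite{K12}), the hypergeometric
processes (Kuznetsov and Pardo \cite{KP}), those which govern the supremum of a
stable process \cite{HubK,HackK}, and the examples obtained from factorizations
of $T_0$ in \cite{PPS,PS12}. To our knowledge, all these results rest on a
Wiener--Hopf factor of explicit form.

We prove a series representation for a class defined only by the tail of the
positive jumps. In the generic case it reads
\begin{equation}\label{eq:informal}
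S(t)=\sum_{\Psi(\gamma)=0,\ \Re\gamma>0}C_\gamma t^{-\gamma}\I_\gamma(-1/t),
\end{equation}
with a suitable grouping of the terms. The class contains every process with
bounded positive jumps, so that \eqref{eq:patie} is the case of a single root.

As in \cite{HubK,KP}, the terms are residues of the Mellin transform. The
difficulty is to show that nothing is left over. In our setting the roots cannot
be located, they may be multiple or nearly differ by integers, and no asymptotic
formula for the transform is available to the right of its strip of convergence.
In fact, something can be left over even when $\Psi$ is entire and has one root in
the right half-plane. We therefore do not prescribe contours of integration. We
prove instead, by comparing subharmonic functions, that the set where the Mellin
transform is large has only bounded components.

Section \ref{sec:main} contains the statements and Section \ref{sec:proofs} their
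proofs. In Section \ref{sec:ex} we give a condition under which no grouping is
needed, and we treat three examples.

\section{Main results}\label{sec:main}

From now on $z=x+iy$ is a complex variable. The exponent of $\xi$ is
\[
\Psi(z)=-q+bz+\frac{\sigma^2}{2}z^2
+\int_\R\bigl(e^{zr}-1-zr\ind_{\{|r|<1\}}\bigr)\nu(dr).
\]
Our second hypothesis concerns the large positive jumps only.
\begin{itemize}
\item[J:] \textit{For some $L\ge1$, one of the following holds.}
\begin{itemize}
\item[(a)] \textit{$\int_L^\infty e^{\varepsilon r^2}\nu(dr)<\infty$ for some
$\varepsilon>0$.}
\item[(b)] \textit{On $(L,\infty)$, $\nu$ has a density
$\sum_kc_kr^{n_k}e^{-\rho_kr}$, where $c_k\in\C$, $\Re\rho_k>0$ and the $n_k$ are
bounded nonnegative integers. The sum may be empty or finite. If it is infinite,
then $\rho_k$ is real for large $k$, $\rho_k/\log k\to\infty$ and
$\sum_k|c_k|e^{-L\Re\rho_k}<\infty$.}
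\end{itemize}
\end{itemize}
Under J, $\Psi$ extends to a meromorphic function on $\{x>0\}$. By a
\emph{root} we mean a zero of $\Psi$ in this half-plane. A root $\gamma$ is
\emph{nonresonant} if it is simple and $\gamma+\Z$ contains no other root. We put
\[
\Ex=\{\gamma+n;\ \gamma\text{ a root},\ n=0,1,\ldots\}.
\]

The range of the expansion involves the constant
\[
\Lambda=\liminf_{y\to\infty}\frac{|\Psi(iy)|}{y}\in[0,\infty].
\]
If $\xi$ has bounded variation and drift $d$, then $\Lambda=|d|$. If $\sigma>0$,
or if $u^{-1}\int_{|r|<u}r^2\nu(dr)\to\infty$ as $u\to0$, then $\Lambda=\infty$.
We single out one more situation.
\begin{itemize}
\item[B:] \textit{$\nu((0,\infty))>0$, $\nu((L,\infty))=0$ for some $L$, and
$\xi$ is not a process of bounded variation with strictly negative drift.}
\end{itemize}
Clearly B implies J. With the conventions $1/\infty=0$ and $1/0=\infty$, we set
\[
t_*=\begin{cases}0,&\text{if B holds},\\ 1/\Lambda,&\text{otherwise.}\end{cases}
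\]

Finally, let $M(z)=\E_1[T_0^z]$. Write the Wiener--Hopf factorization as
$\Psi(z)=-\phi_+(-z)\phi_-(z)$, where the Bernstein functions $\phi_+$ and
$\phi_-$ correspond to the ascending and descending ladder heights, and
$\phi_+(0)>0$. By \cite[Theorem 2.4]{PS18}, applied to $-\xi$, we have for
$-1<x<0$
\begin{equation}\label{eq:PS}
M(z)=\phi_+(0)\frac{\Gamma(1+z)W_{\phi_+}(-z)}{W_{\phi_-}(1+z)},
\qquad
W_\phi(z)=\lim_{n\to\infty}\frac{\phi(n)^z}{\phi(z)}
\prod_{k=1}^n\frac{\phi(k)}{\phi(k+z)} .
\end{equation}
The first statement, which is elementary, identifies the terms of the series.

\begin{prop}\label{prop:terms}
Assume \textup{H} and \textup{J}. The function $M$ extends meromorphically to
$\{x>-1\}$ by means of
\begin{equation}\label{eq:rec}
M(z)=-\frac{z}{\Psi(z)}M(z-1),\qquad x>0,
\end{equation}
and its poles belong to the locally finite set $\Ex$. For $w\in\Ex$, the function
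\[
S_w(t)=-\operatorname*{Res}_{z=w}\frac{M(z)}{z}t^{-z}
\]
is the product of $t^{-w}$ and a polynomial in $\log t$. If $\gamma$ is a
nonresonant root, then
\begin{equation}\label{eq:terms}
S_{\gamma+n}(t)=C_\gamma
\frac{(-1)^n\Gamma(\gamma+n)}{\Gamma(\gamma)\prod_{k=1}^n\Psi(\gamma+k)}
\,t^{-\gamma-n},
\qquad C_\gamma=\frac{M(\gamma-1)}{\Psi'(\gamma)},
\end{equation}
where $1/\Psi$ is read as $0$ at a pole of $\Psi$.
\end{prop}

Here is the main result.

\begin{theorem}\label{thm:main}
Assume \textup{H} and \textup{J}. There is a partition of $\Ex$ into finite
blocks $\Ex_1,\Ex_2,\ldots$, not depending on $t$, such that
\begin{equation}\label{eq:main}
S(t)=\sum_{j=1}^\infty\Bigl(\sum_{w\in\Ex_j}S_w(t)\Bigr),\qquad t>t_* .
\end{equation}
The series in $j$ converges absolutely and uniformly on $[t_0,\infty)$ for every
$t_0>t_*$. Unless $\xi$ is a (possibly killed) compound Poisson process with
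strictly negative drift, it may be differentiated term by term any number of
times, with the same mode of convergence.
\end{theorem}

\begin{remark}
Without positive jumps, $\Psi(z)=(z-\gamma)\phi_-(z)$ has one root, $\Lambda$ is
the constant of the Introduction, and \eqref{eq:main} is the series
\eqref{eq:patie} for $t>1/\Lambda$. When $\Lambda<\infty$, the identity extends
to all $t>0$ by analytic continuation, since $M$ then decays exponentially on
vertical lines by \eqref{eq:harnack} and \eqref{eq:Omega} below.
\end{remark}

\begin{remark}
For bounded positive jumps, $t_*$ is always finite, so H is the only assumption
needed. Such jumps can even improve the convergence. For a process of bounded
variation with drift $d>0$, the series diverges for $t<1/d$ if there are no
positive jumps, whereas \eqref{eq:main} holds for all $t>0$ as soon as there are
bounded ones.
\end{remark}

Some condition on the large positive jumps is unavoidable. Indeed, an asymptotic
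expansion of $S$ to all orders in powers and logarithms makes $M$ meromorphic,
hence also $\Psi$ by \eqref{eq:rec}. The next result shows that meromorphy is
not enough, and that the value $1/\Lambda$ cannot be lowered in general.

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(1)] For every $d\ge0$ there is a process satisfying \textup{H} and
\textup{J}, with $\Lambda=d$, such that the series \eqref{eq:main} diverges for
all $0<t<1/d$ and every choice of the blocks.
\item[(2)] The function
\begin{equation}\label{eq:counter}
\Psi(z)=(z^2-1)\exp\Bigl(\frac14\int_0^1e^{zr}(1-r)^2\,dr\Bigr)
\end{equation}
is the exponent of a process which satisfies \textup{H}, has exponential moments
of all orders, and has $\Lambda=\infty$. Its only root is $1$. The series
$C_1t^{-1}\I_1(-1/t)$ converges absolutely for all $t>0$, but there is no
interval on which its sum equals $S$.
\end{enumerate}
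\end{prop}

The L\'evy measure in (2) satisfies $\nu((r,\infty))\le Ce^{2r-r\log r}$ for
large $r$. We do not know where, between this decay and the Gaussian one, the
theorem ceases to hold.

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants which may change from line to
line, and $u_+=\max(u,0)$.

\subsection{The Mellin transform}\label{sec:mellin}

By H and J, we can fix $\eta\in(0,1/2)$ such that $\xi$ has an exponential moment
of order $2\eta$ and $\Psi<0$ on $(0,2\eta]$. Then
\begin{equation}\label{eq:neg}
\Re\Psi(z)\le\Psi(x)<0,\qquad 0<x\le2\eta .
\end{equation}
We use the following facts from \cite[Theorems 2.1, 2.3 and 2.4]{PS18}.
\begin{itemize}
\item[(F1)] The expectation $M(z)$ converges absolutely for $-1<x<2\eta$, and
\eqref{eq:rec} holds for $0<x<2\eta$. Moreover, $M$ has no zero in the first
strip. This last point is read from \eqref{eq:PS}, because $W_\phi$ is
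holomorphic and zero-free on $\{x>0\}$ and $W_\phi(z+1)=\phi(z)W_\phi(z)$.
\item[(F2)] There is $N\in(0,\infty]$ such that $\log|M(x+iy)|/\log|y|\to-N$ as
$|y|\to\infty$, for each $x\in(-1,2\eta)$. One has $N=\infty$ unless $\xi$ is a
(possibly killed) compound Poisson process with strictly negative drift.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:terms}]
Under J(a), the inequality $xr\le\varepsilon r^2/2+x^2/(2\varepsilon)$ shows that
$\Psi$ is holomorphic on $\{x>0\}$ and that
\begin{equation}\label{eq:boundA}
|\Psi(z)|\le C(1+|z|)^2e^{Cx^2}.
\end{equation}
Under J(b), the integral $\int_L^\infty r^{n}e^{(z-\rho)r}dr$ is
$e^{(z-\rho)L}$ times a polynomial of degree $n+1$ in $1/(\rho-z)$. Hence $\Psi$
is meromorphic on $\{x>0\}$, its poles are among the $\rho_k$ and have bounded
orders, and
\begin{equation}\label{eq:boundB}
|\Psi(z)|\le C(1+|z|)^2e^{Lx}\bigl(1+\sup\nolimits_k|z-\rho_k|^{-1}\bigr)^{C}.
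\end{equation}
In both cases \eqref{eq:rec} continues $M$ one strip at a time. The poles of $M$
lie in $\Ex$, which is locally finite by \eqref{eq:neg}. Its zeros come from the
poles of $\Psi$, translated by nonnegative integers. Finally,
$\widetilde M(z)=M(z)/z$ satisfies
\[
\widetilde M(z)=-\frac{M(z-1)}{\Psi(z)}=-\frac{z-1}{\Psi(z)}\widetilde M(z-1).
\]
If $\gamma$ is nonresonant, $M$ is holomorphic at $\gamma-1$. The first equality
then gives \eqref{eq:terms} for $n=0$, and the second gives it for all $n$ by
induction.
\end{proof}

Let $\Sigma=\{\eta-1\le x\le\eta\}$ and $\Hp=\{x\ge\eta-1\}$. As $M$ is bounded
on $\Sigma$, (F2) and the Phragm\'en--Lindel\"of principle give
\begin{equation}\label{eq:decay}
\sup_{z\in\Sigma}|z+2|^p|M(z)|<\infty\qquad\text{for every }p<N .
\end{equation}
Choose $C_0$ such that the harmonic function $C_0-\log|M|$ is at least $1$ on a
strip slightly wider than $\Sigma$, and put
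\[
\Omega(y)=\int_{\eta-1}^{\eta}\bigl(C_0-\log|M(x+iy)|\bigr)dx\ \ge1 .
\]
Harnack's inequality yields
\begin{equation}\label{eq:harnack}
c\,\Omega(y)\le C_0-\log|M(z)|\le C\,\Omega(y),\qquad z\in\Sigma .
\end{equation}
By the Cauchy--Riemann equations, $\Omega'(y)$ is the increment of $\arg M$
across $\Sigma$ at height $y$. Thus \eqref{eq:rec} gives
\begin{equation}\label{eq:Omega}
\Omega'(y)=\arg(\eta+iy)-\arg\bigl(-\Psi(\eta+iy)\bigr),
\end{equation}
where both arguments lie in $(-\pi/2,\pi/2)$ by \eqref{eq:neg}. This is a crude
form of the Stirling formula of \cite{PS18}. In particular,
\begin{equation}\label{eq:mono}
-\eta/y\le\Omega'(y)\le\pi,\qquad y>0 .
\end{equation}
So $\Omega(y)\le C(1+|y|)$ in all cases. If $N<\infty$, then
$\Omega(y)\le C\log(2+|y|)$ by (F2) and \eqref{eq:harnack}.

\subsection{Two lemmas on subharmonic functions}

\begin{lemma}\label{lem:quadrant}
Let $U$ be continuous on $\{x\ge0\}$ and subharmonic on $\{x>0\}$, with
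$0\le U(z)\le\beta y_+$. Put $P_x(u)=x/(\pi(x^2+u^2))$. Then
\begin{equation}\label{eq:poisson}
U(z)\le\int_0^\infty\bigl(P_x(y-u)-P_x(y+u)\bigr)U(iu)\,du,\qquad x,y>0,
\end{equation}
and $\liminf_{y\to+\infty}\,(U(1+iy)-U(iy))\le0$.
\end{lemma}

\begin{proof}
The kernel in \eqref{eq:poisson} equals
\begin{equation}\label{eq:kernel}
\frac{4xyu}{\pi(x^2+(y-u)^2)(x^2+(y+u)^2)} .
\end{equation}
Hence the integral is a nonnegative harmonic function in the first quadrant, with
the same values as $U$ on the imaginary half-axis. As $U=O(|z|)$ and $U$ vanishes
on the real axis, \eqref{eq:poisson} follows from the Phragm\'en--Lindel\"of
principle in the quadrant.

Let $Q_a(y)=y/(a^2+y^2)$, so that $P_1*Q_a=Q_{a+1}$. For $a>1$, the odd function
$k=Q_1-Q_a$ is $O(y^{-3})$, takes values in $[0,1/2]$ on $(0,\infty)$, and
satisfies $\int_0^\infty k=\log a$. By \eqref{eq:poisson} and Tonelli's theorem,
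\begin{align*}
\int_0^\infty k(y)\bigl(U(1+iy)-U(iy)\bigr)dy
&\le\int_0^\infty(Q_2-Q_1+Q_a-Q_{a+1})(u)\,U(iu)\,du\\
&\le\beta\int_0^\infty u\,(Q_a-Q_{a+1})(u)\,du=\frac{\pi\beta}{2}.
\end{align*}
If the lower limit exceeded some $\varepsilon>0$, the left-hand side would be at
least $\varepsilon\log a-C$, with $C$ independent of $a$. This is impossible for
large $a$.
\end{proof}

The second lemma is a borderline case of the Denjoy--Carleman--Ahlfors theorem.
Its proof follows Carleman's method (see \cite[Chapter 8]{Hayman}), in the form
used by Alt, Caffarelli and Friedman \cite{ACF}, with one more step to exclude
equality.

\begin{lemma}\label{lem:three}
Let $V_1,V_2,V_3$ be nonnegative, locally Lipschitz subharmonic functions on
$\C$. Suppose that the sets $\{V_j>0\}$ are disjoint subsets of $\{x>0\}$ and
that $V_j(z)\le C(1+|z|+x_+^3)$. Then one of the $V_j$ vanishes identically.
\end{lemma}

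\begin{proof}
Suppose not. Use polar coordinates $(r,\theta)$, and let $\|\cdot\|_r$ be the
$L^2(d\theta)$ norm on the circle of radius $r$. For $r$ large, $\|V_j\|_r>0$ and
we may set
\[
D_j(r)=\iint_{|z|<r}|\nabla V_j|^2>0,\qquad
\lambda_j(r)=\frac{\|\partial_\theta V_j\|_r}{\|V_j\|_r}.
\]
Subharmonicity gives $D_j(r)\le\|V_j\|_r\|r\partial_rV_j\|_r$ for almost every
$r$. Therefore
\begin{equation}\label{eq:energy}
rD_j'(r)=\|r\partial_rV_j\|_r^2+\|\partial_\theta V_j\|_r^2
\ge2\lambda_j(r)D_j(r).
\end{equation}
If $\theta_j$ is the angular measure of $\{V_j>0\}$ on the circle, Wirtinger's
inequality gives $\lambda_j\ge\pi/\theta_j$. Since $\sum\theta_j\le\pi$, we get
$\sum\lambda_j\ge9$, and so $D_1D_2D_3\ge cr^{18}$. On the other hand,
Caccioppoli's inequality and the monotonicity of $r\mapsto\|V_j\|_r$ give
\begin{equation}\label{eq:cacc}
D_j(r)\le C\|V_j\|_{2r}^2\le Cr^6 .
\end{equation}
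It follows that $D_j(r)\ge cr^6$, and then $\|V_j\|_r\ge cr^3$, for each $j$ and
all large $r$.

Fix a small $\varepsilon>0$. For $r$ large and $|\theta|\ge\pi/2-\varepsilon$,
the growth assumption now gives $V_j\le C_1\varepsilon^3\|V_j\|_r$, with $C_1$
independent of $\varepsilon$. The functions
$(V_j-C_1\varepsilon^3\|V_j\|_r)_+$ are thus positive on disjoint subsets of an
arc of angle $\pi-2\varepsilon$. Applying Wirtinger's inequality to them, we get
\[
\sum_j\lambda_j(r)\ge
\bigl(1-\sqrt{2\pi}\,C_1\varepsilon^3\bigr)\frac{9\pi}{\pi-2\varepsilon}.
\]
The right-hand side exceeds $9$ for small $\varepsilon$. By \eqref{eq:energy},
$D_1D_2D_3/r^{18}\to\infty$, which contradicts \eqref{eq:cacc}.
\end{proof}

\subsection{The level sets of the Mellin transform}

We may assume that $t_*<\infty$. Fix $\tau>t_*$ and $0<p<N$, and define on $\Hp$
\[
h(z)=h_0+x\log\tau-p\log|z+2|-\log|M(z)| .
\]
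By \eqref{eq:decay}, $h(z)\to\infty$ as $z\to\infty$ in $\Sigma$. We choose the
constant $h_0$ so that $h\ge1$ on $\Sigma$. The function $h$ is continuous with
values in $[-\infty,\infty]$, harmonic where it is finite, and
$h(\bar z)=h(z)$. By \eqref{eq:rec},
\begin{equation}\label{eq:step}
h(z)-h(z-1)=\log\Bigl|\frac{\tau\Psi(z)}{z}\Bigr|
-p\log\Bigl|\frac{z+2}{z+1}\Bigr|,\qquad x\ge\eta .
\end{equation}

Processes with bounded positive jumps, or with none, satisfy J(b). When working
under J(a) we may therefore assume that positive jumps occur. Put $\kappa=3$ and
$\ell=0$ under J(a). Under J(b) put $\kappa=2$ and
$\ell(y)=\sum_v(-\log|y-v|)_+$, where $v$ runs through the finitely many values of
$\Im\rho_k$. Note that $\ell$ is integrable. Iterating \eqref{eq:step} until
$\Sigma$ is reached, we obtain from \eqref{eq:boundA}, \eqref{eq:boundB} and
\eqref{eq:harnack}
\begin{equation}\label{eq:up1}
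h(z)\le C\Omega(y)+C(2+x)^\kappa+C(2+x)\bigl(\log(2+|y|)+\ell(y)\bigr),
\qquad z\in\Hp .
\end{equation}
Since $(2+x)\log(2+|y|)\le(2+x)^2+C(1+|y|)$, there is $\beta>0$ such that
$h-\beta|y|$ is bounded above on $\Sigma$ and
\begin{equation}\label{eq:up2}
h(z)\le\beta|y|+C(2+x)^\kappa+C(2+x)\ell(y),\qquad z\in\Hp .
\end{equation}

The proof of the theorem rests on the next statement.

\begin{prop}\label{prop:bounded}
Every connected component of $\{h<0\}$ is bounded.
\end{prop}

To prove it, take any $R\ge2$ such that $M$ has no zero on $\Hp\cap\{|z|=R\}$.
Let $D$ be the component of
\[
G=\{z\in\Hp;\ |z|>R,\ h(z)>0\}
\]
which contains the upper part of $\Sigma\cap\{|z|>R\}$. It suffices to show that
$D$ meets the real axis. Indeed, $D$ is then symmetric, so it contains a path from
$\eta-1+2iR$ to $\eta-1-2iR$. Close this path by a vertical segment. We have $h>0$
on the resulting curve, which crosses $(-\infty,0]$ exactly once. It thus winds
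around $0$, hence around $\{|z|\le R,\ x>\eta-1\}$, and hence around every
component of $\{h<0\}$ meeting this set. These components are bounded, and $R$ is
arbitrarily large.

For the rest of this subsection we suppose, seeking a contradiction, that
$D\subset\{y>0\}$. Let
\[
\Pi(z)=\prod_\rho\frac{\sin\pi(z-\rho)}{\sin\pi(z-\bar\rho)},
\]
where $\rho$ runs through the finitely many poles of $\Psi$ with $\Im\rho>0$,
repeated according to their orders. The function $\Pi$ has period $1$, satisfies
$|\Pi|\le1$ on $\{y\ge0\}$, and is bounded away from $0$ as $y\to+\infty$.
Moreover, $\Pi/M$ is holomorphic on $\Hp\cap\{y>0\}$. Fix a constant $K>0$ which
exceeds both $\max_{\Hp\cap\{|z|=R\}}h$ and $\sup_\Sigma(h-\beta|y|)$, and put
\[
U=(h+\log|\Pi|-K)_+\ \text{ on }D,\qquad U=0\ \text{ on }\Hp\setminus D .
\]
At a boundary point of $D$ relative to $\Hp$, either $h=0$ or $|z|=R$, so $U$
vanishes nearby. Hence $U$ is continuous on $\Hp$ and subharmonic inside. On
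$\Sigma$ we have $U=h+\log|\Pi|-K$ for large $y$, and \eqref{eq:step} gives
\begin{equation}\label{eq:slope}
U(\eta+iy)-U(\eta-1+iy)=\log\Bigl|\frac{\tau\Psi(\eta+iy)}{\eta+iy}\Bigr|+o(1),
\qquad y\to+\infty .
\end{equation}

\begin{lemma}\label{lem:linear}
We have $U(z)\le\beta y_+$ on $\Hp$.
\end{lemma}

\begin{proof}
By the choice of $K$, the function $V=(U-\beta y_+)_+$ vanishes on $\Sigma$.
Extended by $0$, it is subharmonic on $\C$ and vanishes outside the first
quadrant. Averaging \eqref{eq:up2} over discs of radius $1$, we get
$V(z)\le C(1+x_+^\kappa)$. We must show that $V=0$.

Assume J(b), so that $\kappa=2$, and let $\varepsilon>0$. The inequality
$V\le C(1+\varepsilon xy)$ holds on the positive real axis and on the ray
$x=\varepsilon y$, $y>0$. These rays bound a sector of opening less than $\pi/2$,
the function $xy$ is harmonic, and $V=O(|z|^2)$. By the Phragm\'en--Lindel\"of
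principle, the inequality holds in the sector. Letting $\varepsilon\to0$, we see
that $V$ is bounded on $\C$. It is therefore constant, and so equal to $0$.

Assume J(a), so that $\Pi=1$. Put $V_1=V$ and $V_2(z)=V(\bar z)$. Let
$V_3=(h-K)_+$ on the components of $G$ other than $D$ and its mirror image, and
$V_3=0$ elsewhere. These components do not meet $\Sigma$. Near any point, each
$V_j$ is either $0$ or the positive part of a harmonic function. In view of
\eqref{eq:up2}, Lemma \ref{lem:three} applies. Now $\Psi$ is convex on
$[0,\infty)$ with a single positive zero, and it grows at least exponentially
because positive jumps occur. So \eqref{eq:step} gives $h(x_0+n)\to\infty$ for a
suitable $x_0\in(0,\eta)$. Real points belong neither to $D$ nor to its mirror
image, whence $V_3\not\equiv0$. We conclude that $V=0$.
\end{proof}

The contradiction is now reached in two different ways, following the definition
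of $t_*$.

\subsubsection{The case $\tau\Lambda>1$}

We have
\[
\Psi(\eta+iy)-\Psi(iy)=\Psi(\eta)+q+i\sigma^2\eta y
+\int_\R(e^{iyr}-1)(e^{\eta r}-1)\nu(dr),
\]
and the integral is $o(y)$ by dominated convergence. If $\sigma>0$, then
$|\Psi(iy)|\sim\sigma^2y^2/2$. In all cases, therefore,
$\liminf|\Psi(\eta+iy)|/y=\Lambda$, and the lower limit of \eqref{eq:slope} is
$\log(\tau\Lambda)>0$. By Lemma \ref{lem:linear}, this contradicts Lemma
\ref{lem:quadrant} applied to $U(\,\cdot+\eta-1)$.

\subsubsection{Bounded positive jumps}

We now assume B and let $\tau>0$ be arbitrary. Here $\Pi=1$, the function
$\phi_+$ is entire, and $\Psi(z)=-\phi_+(-z)\phi_-(z)$ for $x\ge0$. The roots
satisfy a Blaschke condition, a fact already exploited by Kuznetsov and Peng
\cite{KPeng} in their study of the Wiener--Hopf factors. We shall deduce that $D$
is thin, so that $U$ has to decrease in $x$ faster than \eqref{eq:slope} allows.

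Fix a smooth $\varphi\ge0$ with support in $[1,2]$ and integral $1$. Below, $r$
and $r^*$ denote large powers of $2$. We put
\begin{gather*}
F_r(x)=\frac1r\int U(x+iy)\varphi(y/r)\,dy,\qquad
I(r)=\int_1^r\frac{\Omega(y)}{y^2}\,dy,\\
\mu_r=\sup\{U(z);\ \eta-1\le x\le\eta+r,\ r\le y\le2r\}.
\end{gather*}

\emph{Step 1: the slope of $F_r$.} For $\Re w\ge0$, let
\[
g_+(w)=\log\phi_+(w-\eta),\qquad g_-(w)=\log(w+\eta)-\log\phi_-(w+\eta),
\qquad g=g_++g_- .
\]
The quantities under the logarithms have positive real parts, because
$\phi_+(-\eta)>0$. So $g_\pm$ are holomorphic with bounded imaginary parts, which
implies $|g_\pm'(w)|\le C/\Re w$. They are real and nondecreasing on
$[0,\infty)$, and \eqref{eq:Omega} reads $\Omega'(y)=\Im g(iy)$. Integrate by
parts, and then apply Cauchy's theorem to $g(w)/w$ on a quarter of an annulus.
This gives
\begin{equation}\label{eq:Ig}
I(r)=\int_1^r\Im g(iy)\frac{dy}{y}+O(1)
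=\int_0^{\pi/2}\Re g(re^{i\theta})\,d\theta+O(1)=\frac\pi2g(r)+O(1),
\end{equation}
where the last step uses the bound on $g'$. Next, by the Cauchy--Riemann
equations,
\[
\frac{d}{du}\,\frac1r\int\Re g_\pm(u+iy)\varphi(y/r)\,dy
=-\frac1{r^2}\int\Im g_\pm(u+iy)\varphi'(y/r)\,dy=O(1/r).
\]
The mean on the left equals $g_\pm(r)+O(1)$ at $u=r$, hence also at $u=0$. The
right-hand side of \eqref{eq:slope} is $\Re(g_+-g_-)(iy)+O(1)$, so
\begin{equation}\label{eq:meanslope}
F_r(\eta)-F_r(\eta-1)=g_+(r)-g_-(r)+O(1)\ge-g(r)-C\ge-C(I(r)+1).
\end{equation}

\emph{Step 2: the size of $F_r(\eta)$ and $\mu_r$.} By \eqref{eq:harnack} and
\eqref{eq:mono},
\begin{equation}\label{eq:lowF}
\frac{F_r(\eta)}r\ge c\bigl(I(r)-I(r/2)\bigr)-C\frac{\log r}r .
\end{equation}
To bound $\mu_r$, apply \eqref{eq:poisson} to $U(\,\cdot+\eta-1)$, whose boundary
values are at most $C\Omega$. The kernel \eqref{eq:kernel} has mass at most $1$,
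and on the rectangle defining $\mu_r$ it is at most $Cr^2u^{-3}$ for $u\ge4r$.
By \eqref{eq:mono}, $\sup_{[0,4r]}\Omega\le\inf_{[4r,8r]}\Omega+C\log r$. Thus
$\mu_r\le Cr^2\int_r^\infty\Omega(u)u^{-3}du+C\log r$. Since $\Omega(u)=O(u)$, we
obtain
\begin{equation}\label{eq:summu}
\sum_{r\le r^*}\frac{\mu_r}r
\le C\int_1^\infty\frac{\Omega(u)\min(u,r^*)}{u^3}\,du+C\le C(I(r^*)+1).
\end{equation}

\emph{Step 3: the set $\{U>0\}$ is thin.} The function $\Psi(z)e^{-Lz}z^{-2}$ is
bounded on $\{x\ge\eta\}$ and holomorphic across the boundary line, on which
$|\Psi|\ge|\Psi(\eta)|$. The canonical factorization of bounded holomorphic
functions \cite[Chapter II]{Garnett} yields $\sum_\gamma\Re\gamma/|\gamma|^2<\infty$
and
\begin{equation}\label{eq:nev}
L'x-C-\sum_\gamma G_\gamma(z)\le\log|\Psi(z)|\le L'x+2\log|z|+C,\qquad x\ge\eta,
\end{equation}
for some real $L'$. Here the roots, which satisfy $\Re\gamma>2\eta$, are repeated
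according to their orders, and
$G_\gamma(z)=\log|(z+\bar\gamma-2\eta)/(z-\gamma)|$. As $\Psi(x)$ grows
exponentially, $L'>0$. The Green functions satisfy
\[
0\le G_\gamma(z)\le\frac{2x\Re\gamma}{|z-\gamma|^2},\qquad
\int_\R G_\gamma(x+iy)\,dy\le2\pi\Re\gamma .
\]
Put $\varepsilon_r=r^{-1/3}+r^{-2}\sum_{|\gamma|\le10r}\Re\gamma$. The sum of the
$\varepsilon_r$ over the powers of $2$ is finite.

Let $A\ge1$ and $n=\lceil A\varepsilon_rr\rceil$. In what follows $r\ge r_0$,
where $r_0$ may depend on $A$ but $c$ and $C$ do not. We have
$r^{2/3}\le n\le r$. Take $y\in[r,2r]$ and $z_k=\eta+k+iy$, $1\le k\le n$. The
roots with $|\gamma|>10r$ contribute $k\cdot o(1)$ to the sum in \eqref{eq:nev}
at $z_k$, uniformly as $r\to\infty$. Adding up \eqref{eq:step}, we find
\[
h(z_n)\ge\frac{L'}3n^2-Z(y),\qquad
Z(y)=\sum_{k=1}^n\sum_{|\gamma|\le10r}G_\gamma(z_k).
\]
If $U(z_n)>0$, then $h(z_n)\le K+2\beta r$ by Lemma \ref{lem:linear}, and so
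$Z(y)\ge L'n^2/4$. Since $\int Z\le2\pi n\varepsilon_rr^2$, this happens on a set
of $y$ of measure at most $Cr/A$. Hence
\begin{equation}\label{eq:thin}
F_r(\eta+n)\le C\mu_r/A .
\end{equation}

\emph{Step 4: conclusion.} As $U$ is subharmonic, $F_r''\ge-C\mu_r/r^2$ on
$(\eta-1,\eta+r)$ in the sense of distributions. Therefore
\[
F_r(\eta+n)\ge F_r(\eta)+n\bigl(F_r(\eta)-F_r(\eta-1)\bigr)-C\mu_rn^2/r^2 .
\]
With \eqref{eq:meanslope}, \eqref{eq:thin} and $n\le2A\varepsilon_rr$, this
becomes
\[
\frac{F_r(\eta)}r\le C\Bigl(\frac1A+A^2\varepsilon_r^2\Bigr)\frac{\mu_r}r
+CA\varepsilon_r(I(r)+1).
\]
Sum over $r_0\le r\le r^*$ and use \eqref{eq:lowF} and \eqref{eq:summu}. Writing
$\varepsilon=\sum_{r\ge r_0}\varepsilon_r$, we get
\[
cI(r^*)\le C\Bigl(\frac1A+A^2\varepsilon^2+A\varepsilon\Bigr)(I(r^*)+1)+C',
\]
where $C'$ does not depend on $r^*$. Choosing first $A$ and then $r_0$ large, we
conclude that $I$ is bounded.

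By \eqref{eq:Ig}, both $g_+$ and $g_-$ are then bounded on $[0,\infty)$. In other
words, $\phi_+$ is bounded and $\phi_-$ has a drift $d_->0$. Since
$\phi_+(0)/\phi_+$ is the Laplace transform of $\sup_{t<\mathbf e_q}\xi_t$, this
supremum vanishes with positive probability. By Rogozin's theorem, a process of
unbounded variation enters $(0,\infty)$ immediately \cite[Chapter VI]{Bertoin}.
So $\xi$ has bounded variation, and its drift is
\[
\lim_{y\to\infty}\frac{\Psi(iy)}{iy}
=-d_-\lim_{y\to\infty}\Re\phi_+(-iy)\le-d_-\phi_+(0)<0 .
\]
This contradicts B, and Proposition \ref{prop:bounded} is proved.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $t_0>\tau>t_*$ and $\delta=\log(t_0/\tau)$. If $N<\infty$, take $m=0$ and
$p=N/2$. If $N=\infty$, take any integer $m\ge0$ and any $p\ge m+1$. Put
\[
f_t(z)=\frac{M(z)}z\,\frac{d^m}{dt^m}t^{-z},\qquad
\varpi(z)=e^{-\delta x}(1+|y|)^{m-1-p}.
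\]
By the definition of $h$,
\begin{equation}\label{eq:fbound}
|f_t(z)|\le C\varpi(z)\qquad
\text{whenever } t\ge t_0,\ x\ge\eta \text{ and } h(z)\ge-2 .
\end{equation}
On the line $x=\eta$, the function $M(z)/z$ is the Mellin transform of $S$ and
$\varpi$ is integrable. Hence
\begin{equation}\label{eq:inv}
S^{(m)}(t)=\frac1{2\pi i}\int_{\eta-i\infty}^{\eta+i\infty}f_t(z)\,dz .
\end{equation}
Let $\omega:[-\infty,\infty]\to[0,1]$ be smooth, equal to $1$ on $[-\infty,-2]$
and to $0$ on $[-1,\infty]$. Then $\omega(h)$ is smooth on $\Hp$.

\begin{lemma}\label{lem:length}
We have $\iint_{x>\eta}\varpi\,|\nabla\omega(h)|\,dx\,dy<\infty$.
\end{lemma}

\begin{proof}
Choose a smooth convex function $\Phi$ which vanishes on $(-\infty,-3]$, is
affine on $[0,\infty)$, and satisfies $\Phi''\ge1$ on $[-2,-1]$. In the sense of
distributions,
\[
\Delta\Phi(h)=\Phi''(h)|\nabla h|^2-2\pi\Phi'(0)\,\mathfrak n,
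\]
where $\mathfrak n$ counts the zeros of $M$ with their orders. Tile
$\{x\ge\eta\}$ by unit squares. Let $Q$ be one of them, with center $x+iy$, and
let $Q'$ be the concentric square of side $2$. Testing the identity against a
translate of a fixed bump function, we get
\[
\iint_Q|\nabla\omega(h)|^2\le C\Bigl(1+\iint_{Q'}h_++\mathfrak n(Q')\Bigr).
\]
Under J(a), $\mathfrak n=0$. Under J(b), since $\rho_k/\log k\to\infty$,
\[
\mathfrak n(Q')\le C\,\#\{k;\ \Re\rho_k\le x+1\}\le Ce^{\delta x}.
\]
By \eqref{eq:up1} and the Cauchy--Schwarz inequality, it follows that
\[
\iint_Q\varpi\,|\nabla\omega(h)|\le
Ce^{-\delta x/2}(1+|y|)^{m-1-p}\bigl(\Omega(y)+\log(2+|y|)\bigr)^{1/2}.
\]
These bounds are summable over the squares. Indeed, if $N=\infty$, then
$m-1-p\le-2$ and $\Omega(y)=O(|y|)$. If $N<\infty$, then $m-1-p<-1$ and
$\Omega(y)=O(\log|y|)$.
\end{proof}

For $R\ge2$, let $O_R$ be the union of the components of $\{h<0\}$ which meet the
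compact set $\{|z|\le R,\ h\le-1\}$. There are finitely many of them, so $O_R$ is
bounded by Proposition \ref{prop:bounded}. It contains all the poles of $M$ in
$\{|z|\le R\}$. Let $\zeta:\C\to[0,1]$ be smooth, equal to $1$ on $\{|z|\le1\}$
and to $0$ on $\{|z|\ge2\}$, and set
\[
\chi_R(z)=\bigl(1-\omega(h(z))\bigr)\zeta(z/R)+\omega(h(z))\ind_{O_R}(z).
\]
This function is smooth and has bounded support. It equals $1$ on $\{|z|\le R\}$.
Near a pole of $M$, it equals $1$ or $0$ according as the pole belongs to $O_R$ or
not. Its gradient vanishes unless $|z|\ge R$ and $h\ge-2$, and
$|\nabla\chi_R|\le|\nabla\omega(h)|+C/R$. The Cauchy--Pompeiu formula gives
\[
\frac1{2\pi i}\int_{\eta-i\infty}^{\eta+i\infty}\chi_Rf_t\,dz
-\sum_{w\in\Ex\cap O_R}S_w^{(m)}(t)
=-\frac1\pi\iint_{x>\eta}f_t\,\frac{\partial\chi_R}{\partial\bar z}\,dx\,dy .
\]
Let $\mathcal F_R$ be the finite set of the $w\in\Ex$ such that $w\in O_R$ or
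$|w|\le R$. Its points outside $O_R$ are not poles, so $S_w=0$ for them. From
\eqref{eq:fbound} and \eqref{eq:inv} we obtain
\begin{multline*}
\sup_{t\ge t_0}\Bigl|S^{(m)}(t)-\sum_{w\in\mathcal F_R}S_w^{(m)}(t)\Bigr|\\
\le C\int_{|y|\ge R-1}\varpi(\eta+iy)\,dy
+C\iint_{x>\eta,\ |z|\ge R}\varpi\,|\nabla\omega(h)|
+\frac CR\iint_{x>\eta}\varpi .
\end{multline*}
By Lemma \ref{lem:length}, the right-hand side tends to $0$ as $R\to\infty$.

It remains to remove the dependence on $t_0$ and $m$. For $j=1,2,\ldots$, apply
this estimate with $t_0=t_*+1/j$ and $\tau=t_*+1/(2j)$, and with $p=j+1$ if
$N=\infty$. Taking $R$ large enough at each stage, we find finite sets
$\mathcal A_1\subset\mathcal A_2\subset\cdots$ with union $\Ex$ such that
\[
\sup_{t\ge t_*+1/j}\Bigl|S^{(m)}(t)-\sum_{w\in\mathcal A_j}S_w^{(m)}(t)\Bigr|
\le2^{-j}.
\]
This holds for $m=0$, and for all $m\le j$ if $N=\infty$. The blocks
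$\Ex_j=\mathcal A_j\setminus\mathcal A_{j-1}$, with $\mathcal A_0=\varnothing$,
have the required properties.\qed

\begin{remark}
For a fixed $t_0$ the proof describes the blocks. The sum of the $S_w(t)$ over one
component $O$ of $\{h<0\}$ is bounded by $C\iint_O\varpi|\nabla\omega(h)|$, as one
sees by using the cutoff $\omega(h)\ind_O$. So one may put two exponents in the
same block exactly when they lie in the same component.
\end{remark}

\subsection{Proof of Proposition \ref{prop:sharp}}

(1) Take
\[
\Psi(z)=\frac{(z-1)(1+dz)}{3/2-z}=-dz-1-\frac d2+\frac{2+3d}{4(3/2-z)}.
\]
This is the exponent of a process with drift $-d$, killing rate $2/3$ and L\'evy
density $\frac14(2+3d)e^{-3r/2}$ on $(0,\infty)$. Its only root is $1$. By
\eqref{eq:terms}, $S_1(t)=1/(t\Psi'(1))>0$ and
\[
\frac{S_{n+1}(t)}{S_n(t)}=\frac{n-1/2}{t(1+d(n+1))},\qquad n\ge1 .
\]
For $t<1/d$ the terms are positive and tend to infinity, so no grouping of them
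converges.

(2) Let $u_0,u_1,u_2$ be the transforms $\int_0^1e^{zr}(\cdot)\,dr$ of
$(1-r)^2/4$, $(1-r)/2$ and $1/2$, respectively. Integration by parts gives
\[
zu_0=u_1-\tfrac14,\qquad z^2u_0=u_2-\tfrac z4-\tfrac12 .
\]
Put $e_k=\sum_{j\ge0}u_0^j/(j+k)!$, so that $e^{u_0}=1+u_0e_1$ and
$e_1=1+u_0e_2$. Substituting in \eqref{eq:counter}, we get
\[
\Psi(z)=z^2-\frac z4-\frac32+(u_2-u_0)(e_1-e_2)
+\Bigl(u_2-\frac32u_0-\frac14u_1+\frac1{16}\Bigr)e_2 .
\]
The functions $u_2-u_0$ and $u_2-\frac32u_0-\frac14u_1$ are transforms of
nonnegative functions, since $\frac12-\frac38-\frac18=0$. Both $e_2$ and
$e_1-e_2$ are power series in $u_0$ with positive coefficients. The last two terms
thus form the transform of a finite positive measure on $[0,\infty)$ with all
exponential moments. As $\Psi(0)<0$, we conclude that $\Psi$ is the exponent of a
killed L\'evy process with $\sigma^2=2$. The tail bound stated after the
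proposition follows from Markov's inequality at $z=\log r$.

Apart from \eqref{eq:boundA} and \eqref{eq:boundB}, Section \ref{sec:mellin} used
J only through the existence of an exponential moment and the meromorphy of
$\Psi$. So it applies here. The only root is $1$, and $C_1=1/\Psi'(1)>0$. Since
$\Psi(k)\ge e^{ck}$ for large $k$, the function $H(u)=C_1u\I_1(-u)$ is entire of
order zero, and it is not constant. By the Phragm\'en--Lindel\"of principle, $H$
is unbounded on $(0,\infty)$.

On the other hand, $-\Psi(\eta+iy)\sim y^2$, so $\Omega'(y)\to\pi/2$ as
$y\to+\infty$. By \eqref{eq:harnack}, $M(\eta+iy)$ decays exponentially, and
Mellin inversion shows that $S$ is real analytic on $(0,\infty)$. If
$S(t)=H(1/t)$ held on an interval, it would hold for all $t>0$. This is impossible
because $0\le S\le1$.\qed

\section{Concluding remarks and examples}\label{sec:ex}

When the roots are regularly placed, the blocks can be dispensed with.

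\begin{cor}\label{cor:abs}
Assume \textup{H}, \textup{J(a)} and $\Lambda=\infty$, and suppose that $\Psi$ is
entire of finite order. Suppose further that:
\begin{enumerate}
\item[(i)] $|\Psi(z)/z|\to\infty$ as $x\to\infty$, uniformly for bounded $y$;
\item[(ii)] as $\gamma\to\infty$ along the roots, $|\Psi'(\gamma)|\to\infty$ and
$\inf_k|\Psi(\gamma+k)/(\gamma+k)|\to\infty$, where $k$ runs through the nonzero
integers with $\Re\gamma+k>0$.
\end{enumerate}
Then $S(t)=\sum_{w\in\Ex}S_w(t)$ for all $t>0$, and the series converges
absolutely. All but finitely many roots are nonresonant. If they all are, then
\eqref{eq:informal} holds as an absolutely convergent double series.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, we only need to prove that $\sum|S_w(t)|<\infty$. Fix
$t>0$. By (ii), all but finitely many roots $\gamma$ satisfy
$|\Psi'(\gamma)|\ge1$ and $|(\gamma+k)/\Psi(\gamma+k)|\le t/2$ for every $k$ as
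above. In particular, they are nonresonant. For such a root, let $l\ge0$ be the
integer with $\eta<\Re\gamma-l\le\eta+1$. As $N=\infty$, \eqref{eq:rec} and
\eqref{eq:decay} give, for every $p$,
\[
|S_{\gamma+n}(t)|\le|M(\gamma-l-1)|\,(t/2)^{l+n}t^{-\Re\gamma-n}
\le C(1+|\Im\gamma|)^{-p}2^{-\Re\gamma-n}\le C|\gamma|^{-p}2^{-n}.
\]
This is summable in $(\gamma,n)$ once $p$ exceeds the order of $\Psi$.

Let $\gamma$ be one of the other roots. By (i), each horizontal strip contains
finitely many roots. So there is a small closed disc centered at $\gamma$ whose
translate by $n$ meets $\Ex$ only at $\gamma+n$, for every $n\ge0$. By
\eqref{eq:rec} and (i), $M=O((t/2)^n)$ on the boundary of this translate. Hence
$S_{\gamma+n}(t)=O(2^{-n})$.
\end{proof}

\subsection{Merton's jump-diffusion}

Let $\xi$ be the sum of a Brownian motion with drift and a compound Poisson
process with Gaussian jumps, and assume H. Then $\Psi=P+\lambda e^{Q}$, where
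\[
P(z)=\frac{\sigma^2}2z^2+b_0z-q-\lambda,\qquad Q(z)=\mu z+\frac{v}2z^2,
\qquad \sigma,\lambda,v>0 .
\]
Conditions J(a), $\Lambda=\infty$ and (i) are clear. At a large root,
$\lambda e^{Q(\gamma)}=-P(\gamma)$, so $\Re Q(\gamma)=O(\log|\gamma|)$ and
$\Re\gamma\sim|\Im\gamma|$. Moreover,
$\Psi'(\gamma)=P'(\gamma)-Q'(\gamma)P(\gamma)\to\infty$, and
\[
\Psi(\gamma+k)=P(\gamma+k)-P(\gamma)\,e^{k(\mu+v\gamma+vk/2)} .
\]
For $k>-\Re\gamma$, the real part of the exponent has the sign of $k$ and modulus
at least $c|k|\Re\gamma$. So the first term dominates if $k<0$ and the second if
$k>0$. In both cases $|\Psi(\gamma+k)|\ge|P(\gamma+k)|/2$, which proves (ii). The
tail of the exponential functional of this process is therefore an absolutely
convergent series on the whole of $(0,\infty)$.

\subsection{Truncated stable processes}

Let $\sigma=0$, $1<a<2$, $c_+>0$, $c_-\ge0$ and
\[
\nu(dr)=\bigl(c_+\ind_{\{0<r<1\}}+c_-\ind_{\{-1<r<0\}}\bigr)|r|^{-1-a}\,dr,
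\]
and assume H. Here $\Lambda=\infty$. Put $A=\Gamma(-a)(c_-+c_+e^{-i\pi a})\ne0$.
The classical asymptotics of the incomplete gamma function give, as
$z\to\infty$ in the closed first quadrant,
\[
\Psi(z)=Az^a(1+o(1))+c_+\frac{e^z}z(1+o(1)),\qquad
\Psi'(z)=O(|z|^{a-1})+c_+\frac{e^z}z(1+o(1)).
\]
This implies (i). At a large root in this quadrant,
$c_+e^\gamma/\gamma\sim-A\gamma^a$, so $\Re\gamma=O(\log|\gamma|)$ and
$\Psi'(\gamma)\sim-A\gamma^a$. At the point $\gamma+k$, the ratio of the second
term of $\Psi$ to the first has modulus $(1+o(1))e^k|\gamma/(\gamma+k)|^{a+1}$.
This is at most $1/2$ for $k<0$ and at least $2$ for $k>0$. By symmetry about the
real axis, (ii) follows, and Corollary \ref{cor:abs} applies.

\subsection{The supremum of a two-sided stable process}

Let $Y$ be a strictly stable process of index $a\in(1,2)$ with jumps of both
signs, started at $0$. Let $X=(1-Y)^a$, sent to $0$ when $Y$ first exceeds $1$.
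Then
\[
S(t)=\mathbb P\Bigl(\sup_{u\le1}Y_u\le t^{-1/a}\Bigr).
\]
By Caballero and Chaumont \cite{CC}, the density of $\nu$ on $(0,\infty)$ is a
multiple of $e^{-r}(1-e^{-r/a})^{-1-a}$. The binomial series shows that J(b)
holds with $\rho_k=1+k/a$, and $\Lambda=\infty$. Theorem \ref{thm:main} thus
gives a convergent expansion of the law of the supremum for every $a\in(1,2)$,
with no arithmetic condition. Logarithms may appear when $a$ is rational.

For irrational $a$ the expansion of the density is known. Hubalek and Kuznetsov
\cite{HubK} proved its absolute convergence for almost every $a$, and Hackmann and
Kuznetsov \cite{HackK} found a convergent rearrangement for every irrational $a$.
Kuznetsov \cite[Theorem 2]{K13} showed that absolute convergence fails for some
values of the parameters. Consequently, the blocks in Theorem \ref{thm:main}
cannot always be reduced to single terms.

\end{document}
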